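\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\LARGE{\bf Counting colourings and orientations of planar maps: asymptotics via boundary value problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We find the asymptotic behaviour of the Tutte polynomial $T(X,Y)$ summed over planar maps with $n$ edges, in regions where its expansion over subgraphs has signed weights. The number of properly $q$-coloured maps is equivalent to $C\mu^{n}n^{-5/2}$ for $q=4$ and for every $q\geq5$. The same estimate holds for the antiferromagnetic Potts model at all temperatures, and for acyclic orientations. In the square $0\leq X,Y<1$, origin excepted, the exponent $5/2$ is replaced by $1+\pi/\theta$, where $4\cos^{2}\theta=(1-X)(1-Y)$; the generating function is then non-holonomic at all rational points. The proofs rest on a boundary value problem, which we solve by conformal gluing.}

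\section{Introduction}

The enumeration of coloured planar maps goes back to Tutte \cite{Tu71,Tu95}. In this paper maps are planar and rooted at a corner. Loops and multiple edges are allowed, and so is the map with one vertex and no edge. We write $v(\m)$ and $f(\m)$ for the numbers of vertices and faces of $\m$. If $A$ is a set of edges, the spanning subgraph with edge set $A$ has $k(A)$ components and $k^{*}(A)=k(A)+|A|-v(\m)+1$ faces. The Tutte polynomial and its sum over maps are
\[
T_{\m}(X,Y)=\sum_{A}(X-1)^{k(A)-1}(Y-1)^{k^{*}(A)-1},\qquad
Z_{n}=\sum_{\m\text{ with $n$ edges}}w^{v(\m)-1}T_{\m}(X,Y).
\]
We set $Z(t)=\sum_{n}Z_{n}t^{n}$ and call $t_{c}$ the radius of convergence of this series.

Several classical problems are special cases. If
\begin{equation}\label{potts}
w=\nu-1,\qquad X=1+q/(\nu-1),\qquad Y=\nu,
\end{equation}
then $qZ_{n}$ counts maps with $q$-coloured vertices, with a weight $\nu$ per monochromatic edge; proper colourings correspond to $\nu=0$. If $w=1$, then $Z_{n}$ counts maps with a spanning tree according to its internal and external activities. At $(X,Y)=(2,0)$ it counts acyclic orientations, and at $(0,2)$ strongly connected ones. Two questions arise:
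\begin{itemize}
\item[---] How does $Z_{n}$ grow with $n$?
\item[---] What kind of equation does the series $Z$ satisfy?
\end{itemize}

Much is known about the second question. Bernardi and Bousquet-M\'elou proved that $Z$ is algebraic for special values of $q$, including $2$ and $3$ \cite{BBM1}, and that it is always differentially algebraic \cite{BBM2}. Parametrizations by elliptic functions were given by Guionnet, Jones, Shlyakhtenko and Zinn-Justin \cite{GJSZ} and by Borot, Bouttier and Guitter \cite{BBG}, following the work of Eynard and Kristjansen on the $O(n)$ model \cite{EK}.

We start from the equations of \cite{BBG}. Put
\[
\kappa_{1}=Y-1,\qquad\kappa_{2}=X-1,\qquad q=\kappa_{1}\kappa_{2},
\]
which agrees with \eqref{potts}. Give a pair $(\m,A)$ the weight $(wt)^{v(\m)}t^{f(\m)}\kappa_{2}^{k(A)}\kappa_{1}^{k^{*}(A)}$. Let $qt\,m_{j}^{(1)}$ be the total weight of the pairs whose root face has degree $j$ and has all its edges in $A$. Let $qwt\,m_{j}^{(2)}$ be that of the pairs whose root vertex has degree $j$ and has none of its edges in $A$. Define
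\begin{align*}
W_{1}(x)&=\sum_{j\geq0}\frac{m_{j}^{(1)}}{x^{j+1}},&
W_{2}(x)&=-\sum_{j\geq0}\frac{m_{j}^{(2)}}{(1-x)^{j+1}},\\
\phi_{1}(x)&=x+\kappa_{1}W_{2}(x),&\phi_{2}(x)&=x-1+\kappa_{2}W_{1}(x).
\end{align*}

\begin{prop}\label{func}
For small $t$, the Laurent expansion of $\phi_{1}W_{1}-W_{1}^{2}$ on $|x|=1/2$ and that of $\phi_{2}W_{2}-W_{2}^{2}$ on $|x-1|=1/2$ contain no negative powers. Moreover, as $x\to\infty$,
\begin{equation}\label{infty}
W_{1}=\frac{wt}{x}+\frac{\kappa_{1}wt^{2}Z}{x^{2}}+O(x^{-3}),\qquad
W_{2}=\frac{t}{x}+\frac{t-\kappa_{2}wt^{2}Z}{x^{2}}+O(x^{-3}).
\end{equation}
\end{prop}

As for walks in a quadrant, a group is attached to these equations. Each $W_{i}$ turns out to have one cut. When the cuts are crossed, the pair
\begin{equation}\label{hdef}
h=(h_{1},h_{2}),\qquad h_{i}=\phi_{i}-2W_{i},
\end{equation}
undergoes the involutions
\[
\Psi_{1}(h_{1},h_{2})=(-h_{1},h_{2}+\kappa_{2}h_{1}),\qquad
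\Psi_{2}(h_{1},h_{2})=(h_{1}+\kappa_{1}h_{2},-h_{2}).
\]
They generate a dihedral group, and $\Psi_{2}\Psi_{1}$ has eigenvalues $e^{\pm2\imath\theta}$, where $q=4\cos^{2}\theta$.

Less is known about the first question, which is stated as open in \cite[Section 11]{BBM2}. Algebraicity gives access to two and three colours, see \cite{BBM1}, as well as \cite{BMN} and the companion paper announced there. Odlyzko and Richmond \cite{OR} treated properly coloured \emph{triangulations}, from a differential equation of Tutte which is specific to that family. The point $X=Y=1$ is due to Mullin \cite{Mu}. The lines $X=1$ and $Y=1$ concern forests, and were studied for cubic and quartic maps in \cite{BMC}. Probabilistic methods apply on the diagonal $X=Y$, see \cite{Sh,BDS} for $X>1$ and \cite{GKMW} for $X<1$. To the best of our knowledge, no asymptotic formula was available for general maps with four or more colours, for acyclic orientations, or in the unit square off its diagonal. In all these cases at least one of $\kappa_{1},\kappa_{2}$ is negative, so that the equations of Proposition \ref{func} are not a positive system.

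\section{Main results}

We begin with colourings.

\begin{thm}\label{thmC}
Let $q\in\{3,4\}\cup[5,\infty[$ and $\nu\in[0,1[$, and take the parameters \eqref{potts}. There exists $C>0$ such that
\[
Z_{n}\sim C\,t_{c}^{-n}n^{-5/2}.
\]
For fixed $q$, the radius $t_{c}$ is a real-analytic function of $\nu\in[0,1[$.
\end{thm}

The case $\nu=0$ counts properly coloured maps. The last assertion says that the antiferromagnetic Potts model on general maps has no phase transition. The value $q=3$ is included only because the proof covers it.

\begin{thm}\label{thmT}
Let $w>0$ and $X,Y\geq0$.
\begin{enumerate}
\item If $X<1<Y$ or $Y<1<X$, then $Z_{n}\sim C\,t_{c}^{-n}n^{-5/2}$ for some $C>0$. This applies to acyclic and to strongly connected orientations.
\item If $X<1$, $Y<1$ and $(X,Y)\neq(0,0)$, then for some $C>0$,
\[
Z_{n}\sim C\,t_{c}^{-n}n^{-1-\pi/\theta},\qquad
\theta=\arccos\frac{\sqrt{(1-X)(1-Y)}}{2}.
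\]
\end{enumerate}
\end{thm}

Whether $Z$ is holonomic is also asked in \cite[Section 11]{BBM2}. In the unit square the exponent is rational exactly when the group is finite, and this gives an answer.

\begin{cor}
In the second case of Theorem \ref{thmT}, if $X,Y,w$ are rational, then $Z$ is non-holonomic.
\end{cor}

\begin{proof}
The number $\cos2\theta=q/2-1$ is rational and lies in $]-1,-1/2[$, so $\theta/\pi$ is irrational. For a suitable integer $d$, all the $d^{n}Z_{n}$ are integers. By \cite[Theorem 3]{BRS}, an integer sequence equivalent to $C\mu^{n}n^{\alpha}$ with $\alpha$ irrational has a non-holonomic generating function.
\end{proof}

\begin{rem}
{\rm The exponent $1+\pi/\theta$ runs from $3$, its value for spanning trees \cite{Mu}, to $4$, its value for bipolar orientations \cite{Ba}. On the diagonal it equals $1+\kappa/4$, where $\kappa\in\,]8,12[$ is the SLE parameter found in \cite{GKMW}. It depends on $X,Y,w$ only through $q$, as is predicted on the square lattice for the Berker--Kadanoff phase \cite{Sa}.}
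\end{rem}

By duality, $Z_{n}(X,Y,w)=w^{n}Z_{n}(Y,X,1/w)$. We may therefore assume throughout that we are in one of three cases:
\begin{itemize}
\item[(A)] the parameters are those of Theorem \ref{thmC}; then $w=\kappa_{1}\in[-1,0[$ and $\kappa_{2}\leq-3$, and we take $\theta=\pi/6$, $\theta=0$ or $\theta\in\imath\mathbb{R}$;
\item[(B)] $w>0$ and $0\leq X<1<Y$; then $\kappa_{2}<0<\kappa_{1}$, and $\theta=\pi/2+\imath\eta$ with $\eta>0$;
\item[(C)] $w>0$, $0\leq X,Y<1$ and $(X,Y)\neq(0,0)$; then $\kappa_{1},\kappa_{2}<0$ and $\pi/3<\theta<\pi/2$.
\end{itemize}
Both theorems come from the next one, which also characterizes $t_{c}$. Its notation is explained after the statement.

\begin{thm}\label{thmODE}
For $0<t<t_{c}$, the four ends $e$ of the cuts of $W_{1}$ and $W_{2}$ satisfy
\begin{equation}\label{ode}
2t\,\dot e=e-N_{e}/M_{e},
\end{equation}
and we have
\begin{equation}\label{second}
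(t^{2}Z)''=-\frac{1}{8w}\sum_{e}\frac{(e-e')M_{e}N_{e}}{\kappa_{e}}\,\dot e^{\,2}.
\end{equation}
In cases {\rm(A)} and {\rm(B)}, $t_{c}$ is the first time at which some $M_{e}$ vanishes. In case {\rm(C)}, it is the first time at which the two cuts meet.
\end{thm}

Here:
\begin{itemize}
\item[---] A dot denotes $\partial/\partial t$.
\item[---] If $e$ is an end of the $i$th cut, then $e'$ is its other end, $\kappa_{e}=\kappa_{i}$, and $\sigma_{i}(x)$ is the branch of $\sqrt{(x-e)(x-e')}$ which is holomorphic off that cut and equivalent to $x$ at infinity.
\item[---] $M_{e}$ and $N_{e}$ are the values at $e$ of $M_{i}=h_{i}/\sigma_{i}$ and $N_{i}=F_{i}/\sigma_{i}$. The pairs $h$ and $F$ are two solutions of a boundary value problem. Proposition \ref{solve} expresses them by theta functions, in terms of the cuts alone.
\end{itemize}

\section{Approach via boundary value problems}

\subsection{Plan of the proofs}

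Our method resembles the one by which Raschel \cite{Ra}, extending \cite{FIM}, counts walks in a quadrant. The size variable is given a real value, and the functional equation becomes a boundary value problem. This problem is lifted to a torus, where the boundary conditions become two reflections, and it is solved by means of a conformal gluing function. The difference with \cite{Ra} is that our branch points are unknown, and most of the work goes into following them.

\medskip
\textit{Step 1. We obtain the boundary value problem for small $t$} (Subsection \ref{small}), \textit{and solve it for arbitrary cuts} (Section \ref{unif}). The equations, and the use of theta functions to solve them, are those of \cite{EK,GJSZ,BBG}.

\medskip
\textit{Step 2. We move the branch points along the system \eqref{ode}, and bound them until it breaks down} (Section \ref{motion}). Systems of this form are familiar in Whitham theory \cite{Kr}. The polynomials $D$ and $J$ that we use have counterparts in \cite{EK,BBM2}. The bounds are the main new ingredient.

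\medskip
\textit{Step 3. We show that the breakdown is a singularity of $Z$, and find its type} (Section \ref{sing}).

\medskip
The following lemma explains why real values of $t$ suffice.

\subsection{The circle of convergence}

\begin{lem}\label{circle}
Let $b=wX+Y$. We have $Z_{n}\geq0$, $b>0$, $0<t_{c}<\infty$, and $tZ(t)\leq1/(2b)$ on $[0,t_{c}]$. The series $Z$ has no singularity other than $t_{c}$ on the circle $|t|=t_{c}$.
\end{lem}

\begin{proof}
In cases (B) and (C), each weight $w^{v(\m)-1}T_{\m}$ is non-negative, as are the coefficients of $T_{\m}$. In case (A) this weight equals $q^{-1}\sum_{A}\nu^{|A|}\chi_{\m/A}(q)$, where $\chi$ is the chromatic polynomial. For a planar graph, $\chi(q)\geq0$ if $q$ is a positive integer, and also if $q\geq5$ is real \cite{BL}. In that case $b=q-1+2\nu>0$. There are at most $12^{n}$ maps with $n$ edges, so $t_{c}>0$.

The weight is multiplicative over blocks. Tutte's decomposition into blocks \cite{Tu63} thus gives $Z=B(tZ^{2})$, where $B(y)=1+by+\cdots$ has non-negative coefficients. Differentiating, we get $Z'\,[1-2tZB'(tZ^{2})]=Z^{2}B'(tZ^{2})>0$. Hence
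\[
2b\,tZ\leq2tZB'(tZ^{2})<1\qquad(0<t<t_{c}).
\]
So $t_{c}$ and $Z(t_{c})$ are finite, and $Z$ is continuous on the closed disc.

If $|t|=t_{c}$ and $t\neq t_{c}$, then $|Z(t)|<Z(t_{c})$, because $Z_{0},Z_{1}>0$. Therefore $B$ is holomorphic at $tZ(t)^{2}$ and $|2tZB'(tZ^{2})|<1$. The implicit function theorem continues $Z$ through $t$.
\end{proof}

\subsection{The boundary value problem}\label{small}

\begin{proof}[Proof of Proposition \ref{func}.]
We recall the decomposition of \cite[Section 3]{BBG}. In a pair counted by $m_{k}^{(1)}$, the component of $A$ containing the root is an arbitrary map with root face of degree $k$. Consider another of its faces, of degree $j$. The edges dual to those outside $A$ form exactly one cluster that lies in this face and runs along its boundary. If the outer contour of that cluster has length $l$, then the cluster and its contents have total weight $\kappa_{1}m_{l}^{(2)}$. Starting from a fixed side of the face, the $j$ primal and $l$ dual sides can be interleaved in $\binom{j+l-1}{l}$ ways. So the face has weight
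\[
g_{j}=\kappa_{1}\sum_{l\geq0}\binom{j+l-1}{l}m_{l}^{(2)},\qquad\text{and}\qquad x-\sum_{j\geq1}g_{j}x^{j-1}=\phi_{1}(x).
\]
Deleting the root edge of the component gives, for $k\geq1$,
\[
m_{k}^{(1)}=\sum_{i+j=k-2}m_{i}^{(1)}m_{j}^{(1)}+\sum_{j\geq1}g_{j}m_{k+j-2}^{(1)}.
\]
This is the first assertion, and the second is its dual. A map counted by $m_{j}^{(i)}$ has at least $j/2$ edges, so $|m_{j}^{(i)}|\leq C|t|(C|t|^{1/2})^{j}$, and all the series converge absolutely.

We have $m_{0}^{(1)}=wt$ and $m_{0}^{(2)}=t$, and the total weight of all pairs is $qwt^{2}Z$. Removing the loop around a root face of degree one, or the edge at a root vertex of degree one, gives $m_{1}^{(i)}=\kappa_{i}wt^{2}Z$. This proves \eqref{infty}.
\end{proof}

A \emph{configuration} is a pair of disjoint simple arcs $\Gamma_{1},\Gamma_{2}\subset\mathbb{C}$, up to isotopy with fixed ends. The four ends are local coordinates on the set of configurations. Two types will occur:
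\begin{itemize}
\item[---] the \emph{real type}, where $\Gamma_{i}=[\alpha_{i},\beta_{i}]$ and $\alpha_{1}<\beta_{1}<\alpha_{2}<\beta_{2}$;
\item[---] the \emph{mixed type}, where $\Gamma_{2}=[\alpha_{2},\beta_{2}]$, and $\Gamma_{1}$ is the circular arc (or segment) that joins two non-real conjugate points through $\alpha_{2}-1$.
\end{itemize}

\begin{defn}\label{bvp}
A solution with slopes $(p_{1},p_{2})$ is a pair $(h_{1},h_{2})$, holomorphic on $\mathbb{C}\setminus(\Gamma_{1}\cup\Gamma_{2})$, such that for $\{i,j\}=\{1,2\}$:
\begin{itemize}
\item[---] $h_{i}=p_{i}x+O(1)$ at infinity;
\item[---] $h_{i}/\sigma_{i}$ and $h_{j}+\kappa_{j}h_{i}/2$ extend holomorphically to a neighbourhood of $\Gamma_{i}$.
\end{itemize}
\end{defn}

In other words, $h$ is bounded near $\Gamma_{i}$, and $\Psi_{i}$ exchanges its two boundary values there.

\begin{lem}\label{start}
For small $t>0$, the pair \eqref{hdef} is a solution with slopes $(1,1)$. Its configuration depends analytically on $t$. It is of mixed type in case {\rm(A)}, and of real type otherwise. As $t\to0$, $M_{1}\to1$ uniformly near $0$ and $M_{2}\to1$ uniformly near $1$.
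\end{lem}

\begin{proof}
By Proposition \ref{func}, $h_{1}^{2}=\phi_{1}^{2}-4(\phi_{1}W_{1}-W_{1}^{2})$ extends holomorphically to $|x|\leq1/2$. On this disc $\phi_{1}=x+O(t)$, and $\phi_{1}W_{1}-W_{1}^{2}=wt+O(t^{2})$ by the maximum principle. By Rouch\'e's theorem, $h_{1}^{2}$ has exactly two zeros there, at $\pm2\sqrt{wt}+O(t)$. They are real if $w>0$ and conjugate if $w<0$. So $h_{1}^{2}/\sigma_{1}^{2}$ is holomorphic and close to $1$ on the disc, and so is its square root $M_{1}$. This continues $W_{1}=(\phi_{1}-M_{1}\sigma_{1})/2$ up to the cut. Finally, $h_{2}+\kappa_{2}h_{1}/2$ does not involve $W_{1}$, hence is holomorphic on the disc. The argument near $x=1$ is the same.
\end{proof}

\section{Uniformization and conformal gluing}\label{unif}

Fix a configuration and let $P=\sigma_{1}^{2}\sigma_{2}^{2}$. The curve $y^{2}=P(x)$ has genus one. Inverting its elliptic integral \cite{WW} gives an even elliptic function $x(z)$ of order two, with the following properties:
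\begin{itemize}
\item[---] Its periods are $2$ and $2\tau$, with $\operatorname{Im}\tau>0$. The ends of $\Gamma_{1}$ are $x(0),x(\tau)$, and those of $\Gamma_{2}$ are $x(1),x(1+\tau)$.
\item[---] It maps $\Sigma/2\tau\mathbb{Z}$ conformally onto the sphere deprived of the two arcs. Here $\Sigma$ is a strip bounded by two curves, which are invariant under $z\mapsto-z$ and $z\mapsto2-z$ respectively.
\item[---] Its poles are $\pm s$, with $s\in\Sigma$. If $c$ is the residue at $s$, then $c^{2}x'(z)^{2}=P(x(z))$.
\end{itemize}
Thus $x$ is a conformal gluing function: it folds each boundary of the annulus onto a cut. The numbers $\tau,s,c$ depend holomorphically on the configuration.

We write $h(z)$ for $h(x(z))$. Repeated reflections continue a solution to a meromorphic function on $\mathbb{C}$ such that
\begin{equation}\label{refl}
h(z+2\tau)=h(z),\qquad h(-z)=\Psi_{1}h(z),\qquad h(2-z)=\Psi_{2}h(z).
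\end{equation}
Conversely, such a function is a solution if its only poles in $\overline{\Sigma}$ are at most simple and lie at $s+2\tau\mathbb{Z}$.

Let $\omega=e^{\imath\theta}$ and $g=\kappa_{1}h_{2}+(1+\omega^{2})h_{1}$. Since $q=2+\omega^{2}+\omega^{-2}$, the relations \eqref{refl} give
\begin{equation}\label{scalar}
g(-z)=\kappa_{1}h_{2}(z)+(1+\omega^{-2})h_{1}(z),\qquad g(z+2)=\omega^{2}g(z).
\end{equation}
The residues of $g$ at $s$ and $-s$ are $ca$ and $-c\widetilde a$, where
\[
a=\kappa_{1}p_{2}+(1+\omega^{2})p_{1},\qquad\widetilde a=\kappa_{1}p_{2}+(1+\omega^{-2})p_{1}.
\]

We call the configuration \emph{resonant} if $\omega^{2}=e^{2\imath\pi k/\tau}$ for some integer $k\neq0$. Put $\ell=2\theta\tau/\pi$. For $q\neq4$, resonance means that $\ell\in2\mathbb{Z}+2\tau\mathbb{Z}$. Let $\vartheta(z)=\vartheta_{1}(\pi z/(2\tau)\,|-1/\tau)$ be Jacobi's odd theta function for this lattice. It satisfies $\vartheta(z+2\tau)=-\vartheta(z)$ and $\vartheta(z+2)=-e^{\imath\pi(z+1)/\tau}\vartheta(z)$.

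\begin{prop}\label{solve}
A non-resonant configuration carries exactly one solution with given slopes. For fixed $q$, it depends holomorphically on the configuration and on $\kappa_{1}$. If $q\neq4$, it is determined by \eqref{scalar} and
\begin{equation}\label{theta}
g(z)=c\,[aK(z-s)-\widetilde aK(z+s)],\qquad K(z)=\frac{\vartheta'(0)\vartheta(z+\ell)}{\vartheta(z)\vartheta(\ell)}.
\end{equation}
If $q=4$, it is the limit of this solution as $\theta\to0$.
\end{prop}

\begin{proof}
A solution with zero slopes is entire and $2\tau$-periodic, and $h(z+2)=\Psi_{2}\Psi_{1}h(z)$. If its Fourier coefficient on $e^{\imath\pi kz/\tau}$ is non-zero, then it is an eigenvector of $\Psi_{2}\Psi_{1}$ with eigenvalue $e^{2\imath\pi k/\tau}$. By non-resonance, $h$ is constant. As $h_{1}(0)=h_{2}(1)=0$, it vanishes. This proves uniqueness.

The function $K$ is $2\tau$-periodic, has residue $1$ at $0$, and satisfies $K(z+2)=\omega^{2}K(z)$. For $q\neq4$, set
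\[
h_{1}(z)=\frac{g(z)-g(-z)}{\omega^{2}-\omega^{-2}},\qquad h_{2}=\frac{g-(1+\omega^{2})h_{1}}{\kappa_{1}}.
\]
This pair satisfies \eqref{refl} and has the required poles.

Now let $\theta\to0$ with $\kappa_{1}$ fixed. The function $K-1/\ell$ is holomorphic at $\theta=0$ and $a-\widetilde a=O(\theta)$, so $g$ is holomorphic there. Changing $z$ into $-z$ in $g$ amounts to changing $\theta$ into $-\theta$. So $h_{1}$ and $h_{2}$ are also holomorphic at $\theta=0$.
\end{proof}

From now on, $h$ is the solution with slopes $(1,1)$ and $F$ is the one with slopes $(0,1)$.

\begin{lem}\label{edge}
Suppose that $M_{e}=0$ at an end $e$ of $\Gamma_{i}$, in a non-resonant configuration. Then $N_{e}\neq0$ and $\partial M_{e}/\partial e=\frac32M_{i}'(e)$.
\end{lem}

\begin{proof}
By Definition \ref{bvp}, $(h_{1}F_{2}-h_{2}F_{1})/(\sigma_{1}\sigma_{2})$ is entire and tends to $1$ at infinity. So it equals $1$, and $M_{e},N_{e}$ cannot both vanish.

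Differentiate $h$ with respect to $e$, keeping $x$ and the other ends fixed. We get
\[
\partial_{e}h_{i}=\Big[\partial_{e}M_{i}(x)-\frac{M_{i}(x)}{2(x-e)}\Big]\sigma_{i}(x).
\]
Since $M_{i}(e)=0$, the pair $\partial_{e}h$ is a solution with zero slopes, and thus vanishes. Hence $\partial_{e}M_{i}(x)$ equals $M_{i}'(e)/2$ at $x=e$. Moving the point of evaluation adds $M_{i}'(e)$.
\end{proof}

We need more precise formulas in the real type. There $\tau=\imath H$ with $H>0$, $\Sigma=\{0<\operatorname{Re}z<1\}$, and $x$ maps $0,\tau,1+\tau,1$ to $\alpha_{1},\beta_{1},\alpha_{2},\beta_{2}$. Moreover
\[
\frac1c=\int_{\mathbb{R}\setminus[\alpha_{1},\beta_{2}]}\frac{\dd x}{\sqrt P},\qquad
s=c\int_{-\infty}^{\alpha_{1}}\frac{\dd x}{\sqrt P}\in\,]0,1[.
\]
Let $\delta=\alpha_{2}-\beta_{1}$ be the gap. As long as both cuts have positive length, $c$ and $s$ remain holomorphic functions of the ends at $\delta=0$. The nome $e^{-\pi H}$ is a holomorphic function of the cross-ratio of the ends, with a simple zero at $0$. So $e^{-\pi H}/\delta$ is holomorphic and non-zero at $\delta=0$.

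\begin{lem}\label{fourier}
In cases {\rm(B)} and {\rm(C)}, take a solution on a configuration of real type. Put $d_{\lambda}=ae^{-\imath\lambda s}-\widetilde ae^{\imath\lambda s}$ and $\lambda_{m}=\theta+m\pi$. Then
\begin{equation}\label{four}
g(z)=-\imath\pi c\sum_{m\in\mathbb{Z}}\frac{d_{\lambda_{m}}e^{\imath\lambda_{m}z}}{1-e^{-2\lambda_{m}H}}\qquad(0<\operatorname{Im}z<2H).
\end{equation}
Let $G_{\pm}$ and $G_{\pm}^{F}$ be the values of $\sum_{m}(\pm1)^{m}\lambda_{m}d_{\lambda_{m}}/\sinh(\lambda_{m}H)$ for $h$ and for $F$. With the sign $+$ for $e=\beta_{1}$ and the sign $-$ for $e=\alpha_{2}$, we have
\begin{equation}\label{inner}
\frac{(e-e')M_{e}^{2}}{\kappa_{e}}=\frac{4\pi^{2}c^{4}}{\kappa_{1}q(q-4)}\,\frac{G_{\pm}^{2}}{P'(e)},\qquad
N_{e}G_{\pm}=M_{e}G_{\pm}^{F}.
\end{equation}
\end{lem}

\begin{proof}
The function $g(z)e^{-\imath\lambda_{m}z}$ is $2$-periodic, and is multiplied by $e^{-2\lambda_{m}H}$ under $z\mapsto z-2\imath H$. Its residues at $\pm s$ add up to $cd_{\lambda_{m}}$. Integrating it around a period rectangle gives the coefficients in \eqref{four}. It follows that $g'(\tau)=\pi cG_{+}/2$ and $g'(1+\tau)=\pi c\,\omega G_{-}/2$.

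On the other hand, $h_{j}+\kappa_{j}h_{i}/2$ is even around the half-period $z_{e}$ above an end $e$ of $\Gamma_{i}$. Hence
\[
2g'(\tau)=(\omega^{2}-\omega^{-2})h_{1}'(\tau),\qquad2g'(1+\tau)=\kappa_{1}(1-\omega^{2})h_{2}'(1+\tau),
\]
and likewise for $F$. This gives the second identity in \eqref{inner}. For the first, use $(e-e')M_{e}^{2}=2h_{i}'(z_{e})^{2}/x''(z_{e})$ and $x''(z_{e})=P'(e)/(2c^{2})$, together with $(\omega+\omega^{-1})^{2}=q$ and $(\omega-\omega^{-1})^{2}=q-4$.
\end{proof}

\section{Motion of the branch points}\label{motion}

\subsection{The differential system}

The form $\kappa_{2}h_{1}^{2}+qh_{1}h_{2}+\kappa_{1}h_{2}^{2}$ is invariant under $\Psi_{1}$ and $\Psi_{2}$, so it is an entire function $D(x)$. If \eqref{infty} and \eqref{hdef} hold, its expansion at infinity gives
\[
D(x)=\kappa_{2}x^{2}+qx(x-1)+\kappa_{1}(x-1)^{2}-(4-q)(\kappa_{1}+\kappa_{2}w)t.
\]
This polynomial has leading coefficient $XY-1$ and discriminant
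\[
(4-q)\,[4(XY-1)(\kappa_{1}+\kappa_{2}w)t-q].
\]
In case (A), $XY-1=\kappa_{1}+q\nu/\kappa_{1}<0$ and $\kappa_{1}+\kappa_{2}w=\kappa_{1}+q>0$. So for all $t>0$, $D$ has two distinct roots if $q>4$, and is negative on $\mathbb{R}$ if $q=3$.

\begin{lem}\label{nores}
Take a configuration of mixed type in case {\rm(A)}, and of real type otherwise. Suppose that it carries a solution satisfying \eqref{infty} and \eqref{hdef} for some $t>0$, or that it is a limit of such configurations along which $t$ tends to a finite positive value. Then it is not resonant.
\end{lem}

\begin{proof}
For $k\neq0$, the number $e^{2\imath\pi k/\tau}$ is never of modulus one, and it is positive in the real type. Since $|\omega|=1$ for $0<q\leq4$, and $\omega^{2}<0$ in case (B), only case (A) with $q>4$ remains.

By \eqref{scalar}, $g(z)g(-z)=\kappa_{1}D(x(z))$. So $g$ has two poles and two zeros $z_{1},z_{2}$ modulo the lattice, and the roots of $D$ are $x(z_{1})$ and $x(z_{2})$. The function $g(z)\vartheta(z)/\vartheta(z+\ell)$ is elliptic, so Abel's relation gives $z_{1}+z_{2}\equiv-\ell$. At a resonant configuration, the two roots of $D$ would therefore be equal, or have the same limit. But they are distinct for every $t>0$.
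\end{proof}

\begin{prop}\label{smallode}
Equations \eqref{ode} and \eqref{second} hold for small $t>0$.
\end{prop}

\begin{proof}
Let $\Phi=2t\dot h-h+x\partial_{x}h-\partial_{x}F$. Across $\Gamma_{i}$ it is transformed by $\Psi_{i}$. It is $O(|x-e|^{-1/2})$ at each end, and $O(x^{-2})$ at infinity by \eqref{infty}. So $\Phi(x(z))x'(z)$ is entire and $2\tau$-periodic, and it is constant, as in the proof of Proposition \ref{solve}. Now $I_{i}=\oint_{\Gamma_{i}}h_{i}\dd x$ is proportional to $t$, whence $\oint_{\Gamma_{i}}\Phi_{i}\dd x=2t\dot I_{i}-2I_{i}=0$. The constant is therefore zero. The coefficient of $(x-e)^{-1/2}$ in $\Phi_{i}=0$ gives \eqref{ode}.

Next, consider $\kappa_{2}F_{1}\ddot W_{1}+\kappa_{1}F_{2}\ddot W_{2}$. By \eqref{hdef}, near $\Gamma_{1}$ it equals
\[
\kappa_{1}\ddot W_{2}\,(F_{2}+\kappa_{2}F_{1}/2)-\kappa_{2}F_{1}\ddot h_{1}/2.
\]
It is thus meromorphic there, with at most a simple pole at each end $e$, of residue $q(e-e')M_{e}N_{e}\dot e^{\,2}/(8\kappa_{e})$. The same holds near $\Gamma_{2}$. At infinity it is $-qw(t^{2}Z)''/x+O(x^{-2})$. The residue theorem gives \eqref{second}.
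\end{proof}

Call a configuration \emph{regular} if it is not resonant and no $M_{e}$ vanishes. The system \eqref{ode} is holomorphic on the set of regular configurations. By uniqueness in Proposition \ref{solve}, it commutes with complex conjugation, and so preserves both types. Let $]0,t_{*}[$ be the maximal interval on which the configuration of Lemma \ref{start} extends as a regular solution of \eqref{ode}.

For any non-resonant configuration, define $W_{i}$ by Cauchy's formula, as the function that is holomorphic off $\Gamma_{i}$, vanishes at infinity, and makes $h_{i}+2W_{i}$ holomorphic near $\Gamma_{i}$. It depends holomorphically on the configuration. So \eqref{infty} continues $Z$ analytically along $]0,t_{*}[$, and \eqref{infty}, \eqref{hdef} and \eqref{second} hold on this whole interval. By Pringsheim's theorem,
\[
t_{*}\leq t_{c}<\infty.
\]
In particular, the bound of Lemma \ref{circle} applies on $]0,t_{*}[$. Below, bounds are uniform as $t\to t_{*}$, and a \emph{limit configuration} is a limit along some sequence $t\to t_{*}$.

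\subsection{Integral identities}

If $\Gamma_{i}$ is a real segment, then $W_{i}(x)=\int\dd\mu_{i}(y)/(x-y)$, where $\dd\mu_{i}=M_{i}|\sigma_{i}|\,\dd y/(2\pi)$ on $\Gamma_{i}$. In both types $\sigma_{1}>0$ on $[\alpha_{2},\infty[$. The function $M_{1}$ is holomorphic off $\Gamma_{2}$, tends to $1$ at infinity, and has the same jump as $\kappa_{1}W_{2}/\sigma_{1}$. Therefore
\begin{equation}\label{M1}
M_{1}(x)=1-\kappa_{1}\int\frac{\dd\mu_{2}(y)}{(y-x)\sigma_{1}(y)}.
\end{equation}
Write $\sigma_{1}(x)^{2}=(x-S)^{2}-4R$. Expand \eqref{M1} and $h_{1}/\sigma_{1}$ in powers of $1/(x-S)$. The first three coefficients give
\begin{align}
S&=\kappa_{1}\int\frac{\dd\mu_{2}(y)}{\sigma_{1}(y)},\label{S}\\
R&=wt+\frac{\kappa_{1}}{2}\int\frac{y-S-\sigma_{1}(y)}{\sigma_{1}(y)}\,\dd\mu_{2}(y),\label{R}\\
\kappa_{1}wt^{2}Z&=wtS-\frac{\kappa_{1}}{4}\int\frac{[y-S-\sigma_{1}(y)]^{2}}{\sigma_{1}(y)}\,\dd\mu_{2}(y).\label{mean}
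\end{align}
In the real type, the change $x\mapsto1-x$ gives the same identities with the indices, and the masses $wt$ and $t$, exchanged.

\subsection{Bounds in the mixed type}

\begin{lem}\label{zeros}
In case {\rm(A)}, take a solution of mixed type satisfying \eqref{infty} and \eqref{hdef}, with $M_{2}\geq0$ on $\Gamma_{2}$. Then:
\begin{enumerate}
\item on $[\alpha_{2},\infty[$, $W_{1}$ is increasing and $W_{1}(x)\leq\min(x-S,0)$;
\item $M_{1}$ does not vanish at the ends of $\Gamma_{1}$;
\item $M_{2}$ has at most one zero on $\Gamma_{2}$, counted with multiplicity, and this zero can only be an end.
\end{enumerate}
\end{lem}

\begin{proof}
Inserting \eqref{M1} and \eqref{S} in $2W_{1}=\phi_{1}-M_{1}\sigma_{1}$, we obtain
\[
2W_{1}(x)=x-S-\sigma_{1}(x)+\kappa_{1}\int\Big[1-\frac{\sigma_{1}(x)-\sigma_{1}(y)}{x-y}\Big]\frac{\dd\mu_{2}(y)}{\sigma_{1}(y)}.
\]
Here $R<0$, so $\sigma_{1}$ is convex, $|\sigma_{1}'|<1$ and $\sigma_{1}\geq|x-S|$. As $\kappa_{1}<0$, the first item follows. The second holds because \eqref{M1} has a non-zero imaginary part at every non-real point.

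For the third item, let
\[
k=h_{1}+\kappa_{1}h_{2}/2=(1+\kappa_{1}/2)x-\kappa_{1}/2+(q/2-2)W_{1}.
\]
This function is real and holomorphic on $\Gamma_{2}$, and we claim that it has no zero there.
\begin{itemize}
\item[---] If $q\geq4$, it is increasing by the first item, and $k(\alpha_{2})=M_{1}(\alpha_{2})\sigma_{1}(\alpha_{2})>0$ by \eqref{M1}.
\item[---] If $q=3$, we use $D=\kappa_{2}k^{2}+\kappa_{1}(1-q/4)h_{2}^{2}$. On $\Gamma_{2}$ the last term is non-negative, since $h_{2}^{2}\leq0$, whereas $D<0$.
\end{itemize}

By Definition \ref{bvp}, $J=\sigma_{1}\sigma_{2}(h_{1}\partial_{x}h_{2}-h_{2}\partial_{x}h_{1})$ is entire. It is equivalent to $x^{2}$ at infinity, so it is a polynomial of degree two. On $\Gamma_{2}$,
\[
J=-\sigma_{1}|\sigma_{2}|k^{2}\psi',\qquad\text{where }\psi=M_{2}|\sigma_{2}|/k.
\]
The function $\psi$ keeps a constant sign and vanishes at both ends. If $M_{2}$ had an interior zero, then $\psi'$ would vanish at that point and once on each side of it. This would give three roots of $J$, which is impossible. Next, $J$ has an interior root by Rolle's theorem, and a zero of $M_{2}$ of order $p$ at an end is a root of $J$ of order $p$. The third item follows.
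\end{proof}

\begin{prop}\label{mixed}
In case {\rm(A)}, $M_{2}>0$ on $\Gamma_{2}$ for all $t<t_{*}$. As $t\to t_{*}$, the configuration stays in a compact set of configurations of mixed type.
\end{prop}

\begin{proof}
Positivity holds for small $t$ and is an open condition. It is also closed in $]0,t_{*}[$: Lemma \ref{zeros} excludes interior zeros, and regularity excludes zeros at the ends. We now bound each part of the configuration in turn.

By \eqref{S}, $S<0$. Both terms on the right of \eqref{mean} are then non-negative, so that $|S|\leq|\kappa_{1}|tZ$. This is bounded by Lemma \ref{circle}.

Let $\langle\cdot\rangle$ be the average for the arcsine law $\dd x/(\pi|\sigma_{2}|)$ on $\Gamma_{2}$. Integrating $\phi_{2}/\sigma_{2}=M_{2}+2W_{2}/\sigma_{2}$ around $\Gamma_{2}$, against $1$ and $x$, gives
\[
\langle\phi_{2}\rangle=0,\qquad\langle x\phi_{2}\rangle=2t.
\]
Since $\kappa_{2}\leq-2$, Lemma \ref{zeros} gives $\phi_{2}(x)\geq|x-S|+S-1$. Hence $\langle|x-S|\rangle\leq1-S$, and $\Gamma_{2}$ lies in a fixed interval $[-L,L]$. Since $\kappa_{2}W_{1}$ is decreasing, we also have
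\[
2t=\big\langle(x-\langle x\rangle)\phi_{2}\big\rangle\leq\big\langle(x-\langle x\rangle)^{2}\big\rangle=(\beta_{2}-\alpha_{2})^{2}/8.
\]
So $\Gamma_{2}$ does not shrink to a point.

It remains to control the ends $S\pm2\imath\sqrt{-R}$ of $\Gamma_{1}$. As $w=\kappa_{1}$ and $\mu_{2}$ has mass $t$, Equation \eqref{R} reads
\[
-R=\frac{|\kappa_{1}|}{2}\int\Big[1+\frac{y-S}{\sigma_{1}(y)}\Big]\dd\mu_{2}(y).
\]
The bracket lies in $[0,2]$, and is at least $1$ for $y>0$. By \eqref{infty} and Lemma \ref{circle},
\[
\int y\,\dd\mu_{2}(y)=t(1-qtZ)\geq t\Big(1-\frac{q}{2(q-1)}\Big)\geq\frac t4.
\]
So $\mu_{2}(]0,L])\geq t/(4L)$, and $|\kappa_{1}|t/(8L)\leq-R\leq t$.
\end{proof}

\subsection{Bounds in the real type}

\begin{prop}\label{real}
In cases {\rm(B)} and {\rm(C)}, the measures $\mu_{1},\mu_{2}$ are positive for $t<t_{*}$. If $\kappa_{i}<0$, then $M_{i}\geq1$ on $\Gamma_{i}$; if $\kappa_{1}>0$, then $M_{1}'<0$ on $\Gamma_{1}$. As $t\to t_{*}$, the cuts stay bounded and their lengths stay away from zero. In case {\rm(B)}, the gap $\delta$ also stays away from zero.
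\end{prop}

\begin{proof}
When both measures are non-negative, the inequalities on $M_{i}$ follow from \eqref{M1} and its mirror image. With regularity, they give $M_{i}>0$ on $\Gamma_{i}$. So positivity is open and closed in $]0,t_{*}[$.

If $\kappa_{1}<0$, then $R\leq wt$ by \eqref{R}. The mean $\kappa_{1}tZ$ of $\mu_{1}/(wt)$ is bounded, and hence so is $\Gamma_{1}$. The same argument applies to $\Gamma_{2}$, since $\kappa_{2}<0$. If $\kappa_{1}>0$, then $0<S<\beta_{1}<\alpha_{2}$ by \eqref{S}, and $\Gamma_{1}$ is bounded again.

On $\Gamma_{2}$ we have $0\leq y-S-\sigma_{1}(y)\leq2\sqrt R$. Thus \eqref{S} and \eqref{R} give $|R-wt|\leq|S|\sqrt R$, which keeps $R$ away from zero. The same holds for the second cut. In particular, $s$ stays in a compact subinterval of $]0,1[$.

Consider finally case (B), and apply Lemma \ref{fourier} to $h$. The numbers $a$ and $\widetilde a$ are real and distinct, and $e^{2\imath\theta s}$ is not real. So $d_{\theta}\neq0$ for $0<s<1$. The terms $m$ and $-1-m$ of $G_{+}$ are conjugate. Hence $G_{+}$ is real, and as $H\to\infty$,
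\[
e^{\pi H/2}G_{+}=4|\theta d_{\theta}|\cos\big(\eta H-\arg(\theta d_{\theta})\big)+O(e^{-\pi H}).
\]
The argument is a continuous function of $s$, so it stays bounded. If $H$ were unbounded as $t\to t_{*}$, then $G_{+}$ would change sign before $t_{*}$. By \eqref{inner} this contradicts $M_{\beta_{1}}\neq0$. So $H$ is bounded, and $\delta$ stays away from zero.
\end{proof}

\section{Singularity analysis}\label{sing}

We use the transfer theorem \cite[Chapter VI]{FS} in the following form. Let $u$ be holomorphic on $|t|\leq t_{c}$ except at $t_{c}$, and in a sector $|\arg(t_{c}-t)|<3\pi/4$ near $t_{c}$. Suppose that in this sector
\[
u(t)=C_{0}+C_{1}(t_{c}-t)^{\alpha}(1+o(1)),\qquad C_{1}\neq0,\quad\alpha\notin\mathbb{Z}.
\]
Then $[t^{n}]u\sim C\,t_{c}^{-n}n^{-\alpha-1}$ with $C\neq0$. For $u=(t^{2}Z)''$ this gives $Z_{n}\sim C\,t_{c}^{-n}n^{-\alpha-3}$, and $C>0$ because $Z_{n}\geq0$. By Lemma \ref{circle}, only the behaviour near $t_{c}$ has to be checked.

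\subsection{Colourings and orientations}

\begin{proof}[Proof of Theorems \ref{thmC}, \ref{thmT} and \ref{thmODE} in cases {\rm(A)} and {\rm(B)}.]
By Propositions \ref{mixed} and \ref{real}, there is a limit configuration $\Gamma^{*}$. It is not resonant, by Lemma \ref{nores}. By continuity, its solution satisfies \eqref{infty} and \eqref{hdef} at $t=t_{*}$, and its measures are non-negative. It is not regular, for otherwise the solution of \eqref{ode} would extend beyond $t_{*}$.

Lemma \ref{zeros} in case (A), and \eqref{M1} and its mirror image in case (B), show that $M_{e}$ vanishes at exactly one end $e_{0}$, and that $e_{0}$ is a simple zero of the corresponding $M_{i}$. Put $M=M_{e_{0}}$ and $N=N_{e_{0}}$. By Lemma \ref{edge}, $N\neq0$ and $\partial M/\partial e_{0}\neq0$ at $\Gamma^{*}$.

It follows that $M$ and the three other ends are local coordinates near $\Gamma^{*}$. By \eqref{ode}, the time derivatives of $M^{2}$ and of these three ends are bounded there. Since the trajectory comes arbitrarily close to $\Gamma^{*}$ at times arbitrarily close to $t_{*}$, it converges to $\Gamma^{*}$.

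Now take $e_{0}$ as the independent variable. The system becomes
\begin{equation}\label{fold}
\frac{\dd t}{\dd e_{0}}=\frac{2tM}{e_{0}M-N},\qquad
\frac{\dd e}{\dd e_{0}}=\frac{(e-N_{e}/M_{e})M}{e_{0}M-N}\quad(e\neq e_{0}).
\end{equation}
It is holomorphic near $(t_{*},\Gamma^{*})$, and our trajectory is part of the integral curve through this point. There the right-hand sides vanish. So $\dd M/\dd e_{0}=\partial M/\partial e_{0}\neq0$, and $\dd^{2}t/\dd e_{0}^{2}\neq0$. Consequently the four ends are holomorphic functions of $(t_{*}-t)^{1/2}$, and $M\sim C'(t_{*}-t)^{1/2}$ with $C'\neq0$. Equation \eqref{second} gives
\[
(t^{2}Z)''=-\frac{(e_{0}-e_{0}')N^{3}}{32wt^{2}\kappa_{e_{0}}M}+O(1)\sim C_{1}(t_{*}-t)^{-1/2},\qquad C_{1}\neq0,
\]
in a slit neighbourhood of $t_{*}$. Thus $t_{*}=t_{c}$, and the transfer theorem with $\alpha=-1/2$ gives the exponent $5/2$.

It remains to let $\nu$ vary near a given value, with $q$ fixed. The configuration at a small fixed time depends analytically on $\nu$, and so do the systems \eqref{ode} and \eqref{fold}. Nearby trajectories therefore stay regular until they enter the domain of \eqref{fold}. There, by the implicit function theorem, $M$ vanishes along each of them at a single point, which is analytic in $\nu$. The time coordinate of this point is $t_{c}$.
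\end{proof}

\subsection{The unit square}

\begin{proof}[Proof of Theorems \ref{thmT} and \ref{thmODE} in case {\rm(C)}.]
Here $M_{e}\geq1$ at all four ends, and resonance is impossible. A limit configuration with a positive gap would be regular. By Proposition \ref{real}, we conclude that $\delta\to0$ as $t\to t_{*}$. Set
\[
\gamma=\frac{\pi}{2\theta}-1\in\,]0,1/2[,\qquad\xi=\delta^{2\theta/\pi},\qquad
\rho=e^{-2\theta H},\qquad\varepsilon=e^{-(\pi-2\theta)H}.
\]
Then $\delta=\xi^{1+\gamma}$ and $e^{-\pi H}=\varepsilon\rho$. By Section \ref{unif}, the ratios $\rho/\xi$ and $\varepsilon/\xi^{\gamma}$ are holomorphic functions of the ends, which do not vanish at $\delta=0$.

\medskip
\noindent\emph{The outer ends.} In \eqref{four}, write
\[
\frac{1}{1-e^{-2\lambda H}}=\mathbf{1}_{\lambda>0}+\frac{\operatorname{sgn}\lambda}{e^{2|\lambda|H}-1}.
\]
The first terms form two geometric series. Their sum does not depend on $H$, and its only poles are at $\pm s+2\mathbb{Z}$. The remaining series converges for $|\operatorname{Im}z|<2H$, and each $e^{-2|\lambda_{m}|H}$ is a monomial in $\rho,\varepsilon$ which is divisible by $\rho$.

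As in the proof of Lemma \ref{fourier}, $M_{e}$ and $N_{e}$ at $\alpha_{1}$ and $\beta_{2}$ are obtained from $g'(0)$ and $g'(1)$. They are thus holomorphic functions of the ends, of $\rho$ and of $\varepsilon$, and they do not depend on $\varepsilon$ when $\rho=0$.

\medskip
\noindent\emph{The inner ends.} Separating even and odd values of $m$, we get
\[
G_{\pm}=2\rho^{1/2}(U_{0}\pm\varepsilon U_{1}),\qquad G_{\pm}^{F}=2\rho^{1/2}(V_{0}\pm\varepsilon V_{1}),
\]
where the $U_{j}$ and $V_{j}$ are holomorphic in $(s,\rho,\varepsilon)$. At $\rho=0$ we have $U_{0}=\theta d_{\theta}$ and $U_{1}=(\pi-\theta)d_{\theta-\pi}$, with $a=Y+\omega^{2}$ and $\widetilde a=Y+\omega^{-2}$. The same formulas with $a=\widetilde a=\kappa_{1}$ give $V_{0}$ and $V_{1}$. So at $\rho=0$,
\begin{align*}
U_{0}&=2\imath\theta\,[2\cos\theta\sin(\theta(1-s))+(1-Y)\sin(\theta s)]\neq0,\\
\Delta:=U_{0}V_{1}-U_{1}V_{0}&=-4\theta(\pi-\theta)\kappa_{1}\sin(2\theta)\sin(\pi s)\neq0.
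\end{align*}
By \eqref{inner}, $N_{e}/M_{e}=(V_{0}\pm\varepsilon V_{1})/(U_{0}\pm\varepsilon U_{1})$ at the inner ends. All four velocities in \eqref{ode} are therefore bounded, and $\mathbf{y}=(t,\alpha_{1},\beta_{1},\beta_{2})$ has a limit $\mathbf{y}_{*}$ as $t\to t_{*}$.

\medskip
\noindent\emph{Closing of the gap.} Subtracting the equations for $\alpha_{2}$ and $\beta_{1}$ gives
\[
2t\,\dot\delta=\delta+\frac{2\varepsilon\Delta}{U_{0}^{2}-\varepsilon^{2}U_{1}^{2}}.
\]
Since $\dot\delta=(1+\gamma)\xi^{\gamma}\dot\xi$, the derivative $\dot\xi$ is a holomorphic function of $(\mathbf{y},\xi,\xi^{\gamma})$, which is non-zero at $(\mathbf{y}_{*},0,0)$. With $\xi$ as the independent variable, the system thus takes the form
\[
\mathbf{y}(\xi)=\mathbf{y}_{*}+\int_{0}^{\xi}\Theta(\mathbf{y}(u),u,u^{\gamma})\,\dd u,
\]
where $\Theta$ is holomorphic near $(\mathbf{y}_{*},0,0)$.

Picard iteration along rays gives a unique solution, holomorphic in a small disc slit along the negative axis. It satisfies $\mathbf{y}=\mathbf{y}_{*}+O(\xi)$, and $\dd t/\dd\xi$ tends to a non-zero limit, which must be negative. We can therefore invert $t(\xi)$ near $t_{*}$ in the sector $|\arg(t_{*}-t)|<3\pi/4$. There $\xi\sim C'(t_{*}-t)$ with $C'>0$.

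\medskip
\noindent\emph{The singular term.} The two outer ends contribute a constant plus $O(\xi)$ to the sum in \eqref{second}. By \eqref{ode} and \eqref{inner}, an inner end $e$ contributes
\[
\frac{4\pi^{2}c^{4}}{t^{2}\kappa_{1}q(q-4)}\,\frac{\rho}{P'(e)}\,\Omega_{e}(\pm\varepsilon),
\]
where
\[
\Omega_{e}(u)=\frac{(V_{0}+uV_{1})\,[e(U_{0}+uU_{1})-(V_{0}+uV_{1})]^{2}}{U_{0}+uU_{1}}.
\]
We have $P'(\beta_{1})=\delta(\beta_{1}-\alpha_{1})(\beta_{2}-\beta_{1})$ and $P'(\alpha_{2})=-P'(\beta_{1})(1+O(\delta))$. Replacing $\Omega_{\alpha_{2}}$ by $\Omega_{\beta_{1}}$, and $P'(\alpha_{2})$ by $-P'(\beta_{1})$, thus costs $O(\rho)$. As $e^{-\pi H}=\varepsilon\rho$, the two inner ends together contribute
\[
(C''+O(\xi))\,\frac{\Omega_{\beta_{1}}(\varepsilon)-\Omega_{\beta_{1}}(-\varepsilon)}{2\varepsilon}+O(\xi),\qquad C''\neq0.
\]
Writing $V_{0}+uV_{1}=[V_{0}(U_{0}+uU_{1})+u\Delta]/U_{0}$, we see that $\Omega_{e}(u)$ is a polynomial of degree at most two in $u$, plus
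\[
\frac{\Delta^{3}u^{3}}{U_{0}^{3}(U_{0}+uU_{1})}.
\]
Its coefficient of $u^{3}$ is $\Delta^{3}/U_{0}^{4}\neq0$. Moreover, $\beta_{1}$, the $U_{j}$ and the $V_{j}$ differ from their limits by $O(\xi)$. Hence
\[
(t^{2}Z)''=C_{0}+C_{2}\,\varepsilon^{2}+O(\varepsilon^{4})+O(\xi),\qquad C_{2}\neq0.
\]
Since $0<2\gamma<1$, the right-hand side is $C_{0}+C_{1}(t_{*}-t)^{2\gamma}(1+o(1))$ with $C_{1}\neq0$. So $t_{*}=t_{c}$, and the transfer theorem gives the exponent $2\gamma+3=1+\pi/\theta$.
\end{proof}

\section{Conclusions and perspectives}

Figure \ref{table} compares the three cases. Some questions are not settled by our arguments.
\begin{itemize}
\item[---] We have assumed $q\neq0$. On the sides $X=1$ and $Y=1$ of the unit square, the exponents $\theta$ and $\pi-\theta$ of \eqref{four} merge. We expect logarithmic factors there, as in \cite{BMC}.
\item[---] For real $q\in\,]4,5[$, the proof of Theorem \ref{thmC} lacks only the non-negativity used in Lemma \ref{circle}. This would follow from the conjecture of Birkhoff and Lewis \cite{BL}.
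\item[---] The exponent $5/2$ gives no information on holonomy. Our results do not decide whether the series counting $4$-coloured maps, or acyclic orientations, is holonomic.
\end{itemize}

\begin{figure}[ht]
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & Example & Cuts & Event at $t_{c}$ & Order of $t_{c}^{n}Z_{n}$\\
\hline\hline
(A) & proper colourings & mixed & one $M_{e}$ vanishes & $n^{-5/2}$\\
\hline
(B) & strongly connected orientations & real & one $M_{e}$ vanishes & $n^{-5/2}$\\
\hline
(C) & trees weighted by activities & real & the cuts meet & $n^{-1-\pi/\theta}$\\
\hline
\end{tabular}
\end{center}
\caption{Position of the cuts and asymptotic behaviour in the three cases}
\label{table}
\end{figure}

\end{document}
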